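# Quasi-analyticity in time and backward propagation of geometric structures under the Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotschwar proved that warped product structures with Einstein fibers propagate backward along complete Ricci flows of bounded curvature. He also proved that an asymptotically conical shrinker whose link is a product of compact Einstein manifolds is a multiply warped product. We extend both theorems to every linear condition preserved by the Ricci operator, imposed only on an open set. For complete flows we allow unbounded curvature, for example of logarithmic growth. For shrinkers we show that the metric is the Borel sum of the formal series determined by its cone. The link need not be compact or complete: a compact ball of radius greater than π/4 about the point in question suffices. The constant π/4 is sharp in every dimension n ≥ 4.

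## 1. Introduction

### 1.1 Known results

Let $(F_i,\bar g_i)$ be connected Einstein manifolds. A *multiply warped product* is a metric on $B\times F_1\times\dots\times F_p$ of the form
$$\check g+\sum_i f_i^2\,\bar g_i, \tag{W}$$
where $\check g$ is a metric on $B$ and the $f_i$ are positive functions on $B$.

**Complete flows.** Kotschwar [K1, Theorems 1.1, 1.2, Corollary 1.3] proved that (W) propagates backward along a complete Ricci flow of bounded curvature. He assumes that the structure is present on the whole final slice and that the fibers have bounded mean curvature. Backward uniqueness [K2], analyticity in time [K3] and backward propagation of holonomy [K5] also assume bounded curvature. Forward uniqueness is known under much weaker hypotheses [K8, Lee, HP], but I know of no comparable backward result.

**Shrinkers.** Kotschwar and Wang proved that an asymptotically conical shrinking end is determined by its cone [KW1] and inherits the isometries of the link [KW2]. Kotschwar proved that it inherits a Kähler structure [K6], and that it has the form (W) if the link is a product of Einstein manifolds [K1, Theorem 1.5]. He also showed that flows with quadratic curvature decay which terminate in a cone are shrinkers [K7]. These results require a compact link and rest on Carleman estimates. A full asymptotic expansion of the metric is given by Li, Yan and Zhang [LYZ, §2.3]. For mean curvature flow, Liu [Liu] recently proved uniqueness for cylindrical cones, whose links are singular.

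### 1.2 Results

**Definition.** A linear differential operator $L$ with smooth coefficients, acting on symmetric 2-tensors on a manifold $U$, is *Ricci-closed* if
$$Lh=0\ \Longrightarrow\ L\operatorname{Ric}(h)=0$$
for every Riemannian metric $h$ on an open subset of $U$.

The condition (W) is of this type. Other examples are given in Section 2.

**Theorem A.** *Let $g(t)$, $t\in[0,T]$, be a smooth complete Ricci flow on a connected manifold $M$, and let $o\in M$. Suppose*
$$|\mathrm{Rm}|(x,t)\le\kappa\big(d_{g(t)}(o,x)\big), \tag{1}$$
*where $\kappa:[0,\infty)\to[1,\infty)$ is nondecreasing and concave. Then on each compact subset of $M\times(0,T]$ there is a constant $A$ with*
$$|\partial_t^kg|\le A^k\,k!\,\kappa(k)^k\qquad(k\ge1). \tag{2}$$
*Suppose also that $\int_1^\infty \frac{dR}{R\,\kappa(R)}=\infty$. Let $t_0\in(0,T]$ and let $U\subset M$ be any open set.*

*(a) If $L$ is Ricci-closed on $U$ and $Lg(t_0)=0$, then $Lg(t)=0$ for all $t\in[0,T]$. In particular, if $g(t_0)$ has the form (W) on $U$, then so does every $g(t)$, with the same $\bar g_i$.*

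*(b) If another complete flow satisfying (1), possibly on another manifold containing $U$, agrees with $g$ on $U$ at time $t_0$, then the two agree on $U\times[0,T]$.*

For example, one may take $\kappa(R)=C\log(e+R)$. The three theorems of [K1] on flows follow from the case of constant $\kappa$.

Now let $(\Sigma^{n-1},g_\Sigma)$ be any Riemannian manifold without boundary. On $(0,\infty)\times\Sigma$ put $g_c=dr^2+r^2g_\Sigma$ and $\Phi_\lambda(r,\sigma)=(\lambda r,\sigma)$. A *conical shrinking flow over $\Sigma$* is a smooth family of metrics $g(\tau)$ on a set $\{0\le\tau<\varepsilon(\sigma)r^2\}$, with $\varepsilon$ positive and continuous, such that
$$\partial_\tau g=2\operatorname{Ric}(g),\qquad g(0)=g_c,\qquad \Phi_\lambda^*g(\lambda^2\tau)=\lambda^2g(\tau). \tag{3}$$
Then $g(1)$ is a shrinking soliton asymptotic to $g_c$. By [KW1, Proposition 2.1], as restated in [K1], every asymptotically conical gradient shrinking end arises in this way, with $\Sigma$ compact and $\varepsilon$ constant.

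Define
$$D(\sigma)=\sup\{R:\text{the closed ball of radius $R$ about $\sigma$ in $\Sigma$ is compact}\}.$$
Thus $D\equiv\infty$ if $\Sigma$ is complete. Write $S(\theta,\rho)=\{\tau\in\mathbb C:0<|\tau|<\rho,\ |\arg\tau|<\theta\}$. Let $\sum g_k\tau^k$ be the Taylor series of $g$ at $\tau=0$. It is determined locally by $g_c$.

**Theorem B.** *Let $g$ be a conical shrinking flow over $\Sigma$. Then $(\Sigma,g_\Sigma)$ is real-analytic. Let $x=(r,\sigma)$.*

*(a) For every $\theta<\min(2D(\sigma),\pi)$, the flow extends holomorphically to the product of a complex neighborhood of $x$ and a sector $S(\theta,\rho)$. There it satisfies $|\partial_\tau^kg|\le A^{k+1}(k!)^2$ for all $k$.*

*(b) If $D(\sigma)>\pi/4$, then $\mathcal B(\zeta)=\sum g_k(x)\zeta^k/k!$ converges near $0$ and continues analytically along $[0,\infty)$. For small $\tau>0$,*
$$g(x,\tau)=\frac1\tau\int_0^\infty e^{-\zeta/\tau}\,\mathcal B(\zeta)\,d\zeta .$$

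*(c) Suppose $D(\sigma)>\pi/4$, and that near $x$ the operator $L$ is Ricci-closed and $Lg_c=0$. Then $Lg(x,\tau)=0$ for all $\tau\in[0,\varepsilon(\sigma)r^2)$.*

*(d) If $\Sigma$ is connected and $\sup D>\pi/4$, then any two conical shrinking flows over $\Sigma$ agree wherever both are defined.*

Suppose, for instance, that the link of an asymptotically conical shrinker has the form (W) on an open set $W=B\times\prod F_i$. By (c), the shrinker has the form (W) on $(r_0,\infty)\times W$, with base $(r_0,\infty)\times B$. Theorem 1.5 of [K1] is the case where $W=\Sigma$ and $B$ is a point. Part (d) extends [KW1] to all complete links, with no curvature bound, and to incomplete links containing a large enough ball.

**Theorem C.** *Let $n\ge4$ and let*
$$\Sigma=\{(z_1,z_2,x')\in S^{n-1}\subset\mathbb C^2\times\mathbb R^{n-4}:z_1z_2\ne0\},$$
*so that $\max D=\pi/4$. There is a conical shrinking flow over $\Sigma$ for which $g(1)$ is a gradient shrinker that is not Ricci-flat. On no open set $(r_1,\infty)\times W$ does $g(1)$ have the form $a(r)dr^2+f(r)^2g_\Sigma$.*

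The cone here is flat and the link is Einstein. So (b), (c) and (d) of Theorem B all fail if "$>\pi/4$" is replaced by "$\ge\pi/4$".

The same threshold appears for the heat equation. Escauriaza showed that backward uniqueness fails in cones of opening less than $90^\circ$. It has been conjectured to hold for all larger openings, and [LS, WW, Rü] give partial results. Theorem B uses self-similarity and does not address that conjecture. I also do not claim that the growth condition in Theorem A is optimal.

### 1.3 Method

A Ricci-closed condition always persists to infinite order in time. It therefore suffices to show that the flow is quasi-analytic in time. In [K1], Kotschwar suggests that time analyticity might be used for complete flows, and notes that this approach does not suit shrinkers, whose cone is a terminal slice.

For Theorem A we approximate the flow exponentially well by flows that are analytic in time. For Theorem B we use self-similarity to convert analyticity in $\log r$ into analyticity in $\log\tau$. At complex times the equation is still parabolic along horizontal lines. This gives more analyticity in $\log r$, and hence a wider sector. Tracking the gain shows that the opening angle is a viscosity supersolution of an eikonal equation on $\Sigma$.

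## 2. Ricci-closed conditions

**Lemma 1.** *Let $g$ be a smooth solution of $\partial_tg=\pm2\operatorname{Ric}(g)$ on a possibly one-sided neighborhood of $U\times\{0\}$, with Taylor series $\sum g_kt^k$. The $g_k$ are determined locally by $g_0$. If $L$ is Ricci-closed and $Lg_0=0$, then $Lg_k=0$ for all $k$.*

*Proof.* Put $p_k(t)=\sum_{j\le k}g_jt^j$. On a relatively compact open set this is a metric for small $t$, and
$$(k+1)!\,g_{k+1}=\pm2\,\partial_t^k\big|_{t=0}\operatorname{Ric}(p_k(t)).$$
If $Lp_k(t)=0$, then $L\operatorname{Ric}(p_k(t))=0$, so $Lg_{k+1}=0$. ∎

**Warped products.** On $B\times\prod F_i$, consider the sections of $S^2T^*B\oplus\bigoplus_i\mathbb R\bar g_i$ whose coefficients are constant along the fibers. They form the kernel of a first-order linear operator $L$, and the positive definite ones are the metrics (W). Let $m_i=\dim F_i$ and $\operatorname{Ric}(\bar g_i)=\lambda_i\bar g_i$. By [Be, 9.106], applied repeatedly, the Ricci tensor of (W) is
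$$\operatorname{Ric}(\check g)-\sum_im_i\frac{\nabla^2f_i}{f_i}+\sum_i\Big(\lambda_i-f_i\Delta f_i-(m_i-1)|\nabla f_i|^2-f_i\sum_{j\ne i}m_j\frac{\langle\nabla f_i,\nabla f_j\rangle}{f_j}\Big)\bar g_i .$$
Hence $L$ is Ricci-closed.

**Other examples.** Invariance under a given vector field is Ricci-closed. So is the Kähler condition for a given complex structure. So is the form
$$a(r)dr^2+a_0(r)\eta^2+\sum a_i(r)\bar g_i,$$
where $\eta$ is a connection on a circle bundle over a product of Kähler–Einstein manifolds $(F_i,\bar g_i)$, and $d\eta$ is a constant linear combination of the Kähler forms. The Ricci tensor of such metrics is given in [DW].

## 3. Proof of Theorem A

We use Shi's existence theorem and derivative estimates [Sh], [CC, Chapter 14], together with two results of Kotschwar.

**(I)** [K3, Theorem 3]. A complete Ricci flow on $[0,T_0]$, $T_0\le1$, with $|\mathrm{Rm}|\le K$ satisfies $t^l|\partial_t^l\mathrm{Rm}|\le C^{l+1}l!$, where $C=C(n,K)$ and $\mathrm{Rm}$ is the $(3,1)$ curvature tensor.

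**(II)** [K2, §2]. For two Ricci flows $g,\tilde g$, set
$$X=(\mathrm{Rm}-\widetilde{\mathrm{Rm}},\ \nabla \mathrm{Rm}-\tilde\nabla\widetilde{\mathrm{Rm}}),\qquad Y=(g-\tilde g,\ \Gamma-\tilde\Gamma,\ \nabla(\Gamma-\tilde\Gamma)).$$
Suppose the metrics are uniformly equivalent, and that $Y$, the curvatures and their covariant derivatives are bounded. Then, pointwise and with $C$ depending only on $n$ and these bounds,
$$|(\partial_t-\Delta)X|+|\partial_tY|\le C(|X|+|\nabla X|+|Y|).$$

**Lemma 2.** *There are $c,C,R_*>0$, depending only on $n$, with the following property. Let $g(t)$, $t\in[-1,0]$, be a Ricci flow with $|\mathrm{Rm}|\le1$ on a compact ball $\bar B_{g(0)}(x,R)$, where $R\ge R_*$. Then there is a holomorphic map $P:\{|t|<c\}\to S^2T_x^*M\otimes\mathbb C$ such that, in the norm of $g(0)$,*
$$|P|\le C,\qquad |P(t)-g(x,t)|\le Ce^{-cR}\quad(-c<t\le0).$$

*Proof.* All constants depend only on $n$ and the order of differentiation. The metrics $g(t)$ are uniformly equivalent on the ball. Shi's estimates give $|\nabla^j\mathrm{Rm}|\le C_j$ on $B_{g(0)}(x,R/2)\times[-\frac12,0]$. Let $t_1\in[-\frac12,0)$, to be fixed below, and put $d=d_{g(t_1)}(x,\cdot)$. The smaller ball contains $\{d<3R'\}$, where $R'=cR$.

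*A complete comparison flow.* We use a standard conformal completion, as in work of Topping and Hochard. On $\{d<2R'\}$ take the Greene–Wu smoothing
$$\tilde d(p)=\int_{T_pM}\phi(|v|)\,d(\exp_pv)\,dv,$$
where $\phi$ is a mollifier of small fixed radius. Then $|\tilde d-d|\le1$ and $|\nabla^j\tilde d|\le C_j$ for $j\ge1$. No injectivity radius bound is needed, since the estimate can be checked after pulling back by an exponential map.

Fix a smooth $F:(-\infty,2)\to[0,\infty)$ with $F=0$ on $(-\infty,1]$ and $F(u)=-\log(2-u)$ near $2$. The metric $e^{2F(\tilde d-R')}g(t_1)$ on $\{\tilde d<R'+2\}$ is complete and equals $g(t_1)$ on $B'=\{d<R'\}$. It satisfies $|\nabla^j\mathrm{Rm}|\le C_j$, because $|F^{(j)}|\le C_je^{jF}$ for $j\geq1$.

By Shi's theorem it generates a complete flow $\tilde g$ on $[t_1,t_1+T_0]$, with $T_0=T_0(n)\le1$ and uniform bounds on all curvature derivatives. Now fix $t_1=-T_0/2$. By (I), $t\mapsto\tilde g(x,t)$ extends to a holomorphic map $P$ on $\{|t|<c\}$ with $|P|\le C$.

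*Comparison.* We localize the energy method of [K8]. On $B'\times[t_1,0]$ the sections $X,Y$ are bounded, and they vanish at $t_1$. Let
$$w=(e^{-\lambda d}-e^{-\lambda R'})_+,\qquad \mathcal E(t)=\int w^2(|X|^2+|Y|^2)\,d\mu_{g(t)} .$$
On $B'$ we have $|\nabla w|\le C\lambda(w+e^{-\lambda R'})$. Use (II), integrate by parts and absorb the terms containing $\nabla X$. This gives
$$\mathcal E'\le C\mathcal E+C\int|\nabla w|^2|X|^2\le C_\lambda\mathcal E+C_\lambda e^{-2\lambda R'}\operatorname{Vol}(B').$$
Let $V=\operatorname{Vol}\{d<1\}$. By Bishop–Gromov, $\operatorname{Vol}(B')\le Ce^{CR'}V$. For large $\lambda=\lambda(n)$, Gronwall's inequality therefore gives $\mathcal E\le Ce^{-R'}V$.

Let $m=|g-\tilde g|(x,t)$. Since $\nabla(g-\tilde g)$ is bounded, $|g-\tilde g|\ge m/2$ on $\{d<cm\}$. This ball has volume at least $cm^nV$. Hence $m^{n+2}\le Ce^{-R'}$. ∎

*Proof of Theorem A.* Let $(x,t_0)$ range over a compact subset of $M\times(0,T]$. Constants may depend on this set and on $\kappa$. Choose $R_0\ge R_*$ with $d_{g(t_0)}(o,x)\le R_0$ throughout, and put $R_j=2^jR_0$. Concavity gives $\kappa(\lambda R)\le\lambda\kappa(R)$ for $\lambda\ge1$.

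Consider the compact ball $\bar B_{g(t_0)}(o,2R_j)$. As long as $g(t)\le4g(t_0)$ on it, we have $|\mathrm{Rm}|\le\kappa(4R_j)\le4\kappa(R_j)$ there. By the flow equation and continuity, both bounds persist for $t\in[t_0-\Lambda_j^{-1},t_0]$, where $\Lambda_j=C\kappa(R_j)$ with $C$ large.

Apply Lemma 2 to $\Lambda_jg(t_0+t/\Lambda_j)$ with radius $R_j$. We obtain holomorphic maps $P_j$ on $\{|t-t_0|<c/\kappa(R_j)\}$ with $|P_j|\le C$ and
$$|P_j(t)-g(x,t)|\le Ce^{-cR_j}\qquad(t_0-c/\kappa(R_j)<t\le t_0).$$
The difference $P_{j+1}-P_j$ is bounded on a disc and exponentially small on one of its radii. By the two-constants theorem, after decreasing $c$, it is at most $Ce^{-cR_j}$ on the whole disc $|t-t_0|<c/\kappa(R_j)$. Cauchy's estimate gives
$$|(P_{j+1}-P_j)^{(k)}(t_0)|\le C^{k+1}k!\,\kappa(R_j)^ke^{-cR_j}. \tag{4}$$

For fixed $k$ we have $P_j^{(k)}(t_0)\to\partial_t^kg(x,t_0)$. To see this, take backward difference quotients of order $k$ with step $\epsilon_j=R_j^{-k-2}$. Those of $g$ converge to $\partial_t^kg(x,t_0)$. Those of $P_j$ differ from them by $O(e^{-cR_j}\epsilon_j^{-k})$, and from $P_j^{(k)}(t_0)$ by $O(\epsilon_j\kappa(R_j)^{k+1})=O(R_j^{-1})$.

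Finally,
$$\kappa(R)^k\le\kappa(k)^k(1+R/k)^k\le C^k\kappa(k)^ke^{cR/2}.$$
Summing (4) over $j$ and adding Cauchy's estimate for $P_0$ proves (2).

If the integral diverges, then $\sum_k1/(k\kappa(k))=\infty$. By the Denjoy–Carleman theorem [Hö, Theorem 1.3.8], a function on a compact interval which satisfies (2) and vanishes to infinite order at one point is zero.

For (a), apply this on $[t_*,T]$, for any $0<t_*<t_0$, to
$$t\mapsto\int\langle Lg(t),\varphi\rangle=\int\langle g(t),L^*\varphi\rangle .$$
Here $\varphi$ is a test section supported in $U$, and the pairings use fixed background metrics. This function vanishes to infinite order at $t_0$ by Lemma 1. For (b), apply the same argument to the difference of the two flows. The conclusions extend to $t=0$ by continuity. ∎

## 4. Spatial analyticity of complex flows

For an invertible complex symmetric matrix function $g$, define $\operatorname{Ric}(g)$ by the usual coordinate formula. Identities that are rational in the jets of $g$ remain valid. These include the naturality of $\operatorname{Ric}$ and its evolution equation.

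Let $Q=[-2,2]^n$ and $\mathbb D_r=\{z\in\mathbb C^n:\max|z_i|<r\}$. Let $\mathcal T\subset\mathbb C$ be compact and convex. A *complex flow* on $Q\times\mathcal T$ is such a matrix function, with all $x$-derivatives jointly continuous, which satisfies $\partial_\tau g=2\operatorname{Ric}(g)$ along every segment in $\mathcal T$. The equation is invariant under the rescaling
$$g^\ell(x,\tau)=g(\ell x,\ell^2\tau).$$

**Lemma 3.** *Let $G$ be a complex symmetric matrix with positive definite real part. There are $\eta,\delta\in(0,\frac12)$, depending only on $G$, with the following property. Let $|a|\le1$ and $\mathcal T=\{\lambda a+t:\lambda,t\in[0,1]\}$. Let $g$ be a complex flow on $Q\times\mathcal T$ such that*

*(i) $\|g(\cdot,\tau)-G\|_{C^{n+5}(Q)}\le\eta$ for all $\tau\in\mathcal T$;*

*(ii) $g(\cdot,0)$ extends holomorphically to $\mathbb D_4$, with $|g-G|\le\eta$ there.*

*Then $g$ extends to a continuous function on $\mathbb D_\delta\times[0,a]$ that is holomorphic in the first variable.*

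The radius $\delta$ does not depend on the direction of $a$. The proof uses weights of the kind introduced by Kato [Ka].

*Proof.* Put $h=g-G$ and $u=2\operatorname{Ric}(g)$, regarded as functions of $(x,\lambda,t)$. The tensor $u$ satisfies the backward Lichnerowicz heat equation. In coordinates this reads
$$\mathcal Hu:=(\partial_t+G^{ij}\partial_i\partial_j)u=\mathcal N(h,\partial h,\partial^2h,u,\partial u,\partial^2u), \tag{5}$$
where $\mathcal N$ is holomorphic near the origin and vanishes to second order there. Multiply $h$ and $u$ by a fixed cutoff function supported in the interior of $Q$ and equal to $1$ on $[-1,1]^n$. We will use the equations only on $[-1,1]^n$.

*The norm.* For $w=\int e^{ix\cdot\xi}\hat w\,d\xi$ supported in $Q$, set
$$\|w\|=\int_{\mathbb R^n}\sup_{\lambda,t}|\hat w(\xi,\lambda,t)|\,d\xi,$$
summing over components. Then
$$\sup|w|\le\|w\|\le C\sup_{\lambda,t}\|w\|_{C^{n+1}},\qquad\|vw\|\le\|v\|\|w\|.$$
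The real part of $G^{-1}$ is positive definite, since $G^{-1}+\bar G^{-1}=G^{-1}(G+\bar G)\bar G^{-1}$. If $w=0$ at $t=1$, then
$$\hat w(t)=-\int_t^1e^{-G^{ij}\xi_i\xi_j(t'-t)}\,\widehat{\mathcal Hw}(t')\,dt',$$
and therefore
$$\sum_{|\beta|\le2}\|\partial^\beta w\|\le C\|\mathcal Hw\|. \tag{6}$$

*The weights.* Let $\chi=(1-t)\phi(x)$, where $\phi\in C_c^\infty((-1,1)^n)$, $0\le\phi\le1$, and $\phi=1$ on $[-\frac12,\frac12]^n$. For an integer $N$ and $\epsilon\in[0,\frac12]$, define
$$w^{[\alpha]}=\frac{\chi^{|\alpha|}\partial^\alpha w}{\alpha!},\qquad[w]=\sum_{|\alpha|\le N}\epsilon^{|\alpha|}\|w^{[\alpha]}\|,\qquad E(w)=\sum_{|\beta|\le2}[\partial^\beta w].$$
Constants below are independent of $N,\epsilon,\eta$ and $a$. The Leibniz rule gives $[vw]\le[v][w]$. By (i), the terms with $\alpha=0$ contribute at most $C\eta$ to $E:=E(h)+E(u)$.

If $\partial$ is any first derivative in $x$ or $t$, then
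$$\partial(w^{[\alpha]})=(\partial w)^{[\alpha]}+(\partial\chi)\sum_{i:\,\alpha_i>0}(\partial_iw)^{[\alpha-e_i]}.$$
Apply this once or twice. For $\mathcal P=\partial_t$, or $\mathcal P=\partial^\beta$ with $|\beta|\le2$, we get
$$\sum_{|\alpha|\le N}\epsilon^{|\alpha|}\big\|\mathcal P(w^{[\alpha]})-(\mathcal Pw)^{[\alpha]}\big\|\le C\epsilon E(w). \tag{7}$$

*Estimate for $u$.* Expanding $\mathcal N$ in its power series gives $[\mathcal N]\le CE^2$ whenever $E\le c_0$, for some $c_0=c_0(G)>0$. For $\alpha\ne0$, the function $u^{[\alpha]}$ vanishes at $t=1$. So (5), (6) and (7) give
$$E(u)\le C(\eta+\epsilon E+E^2)\qquad\text{if }E\le c_0. \tag{8}$$

*Estimate for $h$.* Let $h_0$ be the value of $h$ at $\tau=0$. Integrate $\partial_\tau h=u$ from $0$ to $\lambda a$, and then to $\lambda a+t$. For $k=|\alpha|\ge1$ this yields
$$\begin{aligned}(\partial^\beta h)^{[\alpha]}(\lambda,t)={}&(\partial^\beta h_0)^{[\alpha]}+(1-t)^ka\int_0^\lambda(\partial^\beta u)^{[\alpha]}(\lambda',0)\,d\lambda'\\&+\int_0^t\Big(\frac{1-t}{1-t'}\Big)^k(\partial^\beta u)^{[\alpha]}(\lambda,t')\,dt'.\end{aligned}$$
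By (ii) and Cauchy's estimates, the first term has norm at most $C\eta(1+k)^C$. The scalar factors in the other two terms have modulus at most $1$. Hence
$$E(h)\le C\eta+2E(u). \tag{9}$$

*Conclusion.* By (8) and (9), there is $C_1\ge1$ such that $E\le C_1\eta$ at $\epsilon=0$, and
$$E\le C_1(\eta+\epsilon E+E^2)\qquad\text{whenever }E\le c_0.$$
Put $\delta=1/(4C_1)$ and choose $\eta$ with $3C_1\eta\le\min(c_0,\delta)$. For $\epsilon\le\delta$, the bound $E\le3C_1\eta$ then implies $E\le2C_1\eta$. Since $E$ is a polynomial in $\epsilon$, continuity gives $E\le2C_1\eta$ at $\epsilon=\delta$.

Letting $N\to\infty$ and setting $t=0$, we obtain
$$\sum_\alpha\frac{\delta^{|\alpha|}}{\alpha!}\sup_{[-\frac12,\frac12]^n\times[0,a]}|\partial^\alpha h|\le2C_1\eta .$$
So $h$ is real-analytic in $x$ on this cube, and its Taylor series at $x=0$ converges uniformly on $\mathbb D_\delta\times[0,a]$. ∎

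The next lemma converts analyticity in space into analyticity in time. Write $x=(s,y)$ with $s$ a single variable.

**Lemma 4.** *Let $0<d<1$. Let $F$ be continuous on $\mathbb D_d\times[0,\rho e^{i\theta}]$ and holomorphic in $(s,y)$. Suppose that $F(s,y,\tau)=e^{2s}f(y,e^{-2s}\tau)$ for real $(s,y)$. Then $f$ extends holomorphically to*
$$\{\max|y_i|<d\}\times\{0<|\tau|<\rho,\ |\arg\tau-\theta|<d\},$$
*and there $f(y,\tau)\to F(0,y,0)$ as $\tau\to0$, locally uniformly in $y$.*

*Proof.* For each nonzero $\tau_1$ on the segment, the formula $f(y,e^{-2s}\tau_1)=e^{-2s}F(s,y,\tau_1)$ extends $f$ to a disc of radius $2d$ in the $\log\tau$ plane. These extensions agree for real $y$ on the line $\arg\tau=\theta$, so they agree on overlaps. For the limit, take $s$ imaginary with $|s|\le d/2$, let $\tau_1\to0$, and use $e^{-2s}F(s,y,0)=F(0,y,0)$. ∎

## 5. Proof of Theorem B

We use the local form of Bando's theorem [K4, Theorem 1.1]. It states that if $g(t)$ is a smooth Ricci flow on $U\times[0,T]$, with $U$ any open set, then each $g(t)$ with $0<t\le T$ is real-analytic in its normal coordinates. This has two consequences.

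First, $g_c$ is analytic. So is $r^2$, because $\Delta r^2=2n$. Hence $\Sigma=\{r=1\}$ is an analytic Riemannian manifold.

Second, for $\tau_0>0$ the soliton $g(\tau_0)$ is analytic in its normal coordinates. So is the field $Z=r\partial_r$, since the soliton equation gives $\Delta Z=-\operatorname{Ric}(Z)$. By (3), $g(\tau)=(\tau/\tau_0)\Phi^*_{\sqrt{\tau_0/\tau}}\,g(\tau_0)$ is then jointly analytic in these coordinates and $\tau$. Consequently:

$(\ast)$ At each point $x$, the metric $g(\tau)$ and all its spatial derivatives are real-analytic in $\tau\in(0,\varepsilon(\sigma)r^2)$.

Use coordinates $(s,y)$, where $s=\log r$ and $y$ is an analytic chart on $\Sigma$. By (3), the matrix of $g$ has the form
$$g(s,y,\tau)=e^{2s}\gamma(y,e^{-2s}\tau). \tag{10}$$

Call $\theta\in(0,\pi)$ *admissible at $\sigma$* if $\gamma$ extends holomorphically to $\mathcal U\times S(\theta,\rho)$, for some complex neighborhood $\mathcal U$ of $\sigma$ and some $\rho>0$, with $\gamma(\cdot,\tau)\to\gamma(\cdot,0)$ uniformly as $\tau\to0$. After shrinking $\mathcal U$ and $\rho$, both $\gamma$ and $\gamma^{-1}$ are bounded. By the identity theorem, (10) then defines a holomorphic solution of the flow, and the extensions at nearby points are compatible.

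Let $\Theta(\sigma)\le\pi$ be the supremum of the admissible angles. An angle admissible at $\sigma$ is admissible at nearby points, so $\Theta$ is lower semicontinuous.

### Step 1. $\Theta>0$

Center the chart at $\sigma$ and put $G=g(0,0,0)$. For small $\ell$, the real flow $g^\ell$ satisfies the hypotheses of Lemma 3 with $a=1$. Lemma 4, with $\theta=0$, shows that $\delta\ell$ is admissible.

### Step 2. The eikonal inequality

**Claim.** *Let $\psi$ be a real polynomial in a chart centered at $\sigma_0$. Suppose that $\psi\le\Theta$ near $\sigma_0$ and $\psi(\sigma_0)=\Theta(\sigma_0)=\theta_0<\pi$. Then $|d\psi(\sigma_0)|_{g_\Sigma}\ge2$.*

The argument is a contour deformation, in the spirit of Zerner's extension theorem [Hö, §9.4].

Suppose $|d\psi(\sigma_0)|<2$. Put $b=(\psi-\theta_0)/2$ and
$$\Psi(s,y)=(s-ib(y),\,y),$$
and let $J(y)$ be the Jacobian matrix of $\Psi$. Wherever it is defined, $\tilde g=\Psi^*g$ solves the flow. It has the form (10), with
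$$\tilde\gamma(y,\tau)=e^{-2ib(y)}\,J^{\mathsf T}\gamma\big(y,e^{2ib(y)}\tau\big)J. \tag{11}$$
Its value at the origin is $G=(ds-i\,db)^2+g_\Sigma$. The real part $ds^2+g_\Sigma-db^2$ is positive definite, because $|db(0)|<1$. Let $\eta,\delta$ be the constants of Lemma 3 for this $G$. We now make three choices, in order.

*The scale $\ell$.* Fix an angle $\theta_1$ admissible at $\sigma_0$, and let
$$\mathcal S_1=\{|\tau|\le2,\ |\arg\tau|\le\theta_1/2\}.$$
Closed sectors include their vertex. Since $b(0)=0$, the flow $\tilde g^\ell$ is defined on $\mathbb D_4\times\mathcal S_1$ for small $\ell$, and tends uniformly to $G$ there as $\ell\to0$. Fix $\ell$ so small that (ii) holds, and (i) holds with $\eta/2$ for all $\tau\in\mathcal S_1$. Require also that $\psi\le\Theta$ and $|2b|<\theta_1\le\Theta$ for real $y$ with $\max|y_i|\le2\ell$. Put $d=\delta\ell$.

*The angle $\theta$.* Choose $\theta\in(0,\theta_0)$ with $\theta>\theta_0-d/4$. For real $y$ as above and $0\le\arg\tau\le\theta$,
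$$-\Theta(y)<2b(y)\le\arg\big(e^{2ib(y)}\tau\big)\le\theta+2b(y)<\psi(y)\le\Theta(y).$$
By (11) and compactness, $\tilde g^\ell$ is a complex flow on $Q\times\mathcal S_2$, where
$$\mathcal S_2=\{|\tau|\le\rho_2,\ 0\le\arg\tau\le\theta\}$$
for some $\rho_2>0$. By Cauchy's estimates it converges in $C^\infty(Q)$ to $\tilde g^\ell(\cdot,0)$ as $\tau\to0$. After decreasing $\rho_2$, hypothesis (i) holds on $\mathcal S_2$.

*The point $a$.* Take $a\ne0$ with $\arg a=\theta$. Every point of $\mathcal T=[0,a]+[0,1]$ has argument in $[0,\theta]$ and lies within $|a|$ of $[0,1]$. So $\mathcal T\subset\mathcal S_1\cup\mathcal S_2$ if $|a|$ is small enough.

Lemma 3 now applies to $\tilde g^\ell$. By Lemma 4, $\tilde\gamma$ extends holomorphically to small $\tau$ with $|\arg\tau-\theta|<d$, and has the correct limit at $\tau=0$.

Solve (11) for $\gamma$. For $y$ in a small complex neighborhood of $0$, this defines $\gamma$ for small $\tau$ with $|\arg\tau-\theta|<d/2$. By the identity theorem it agrees with the extension given by any admissible angle in $(\theta,\theta_0)$. The reflection $\gamma(\bar y,\bar\tau)=\overline{\gamma(y,\tau)}$ gives the same extension below the real axis.

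Since $\theta+d/2>\theta_0$, some angle greater than $\theta_0$ is admissible at $\sigma_0$. This contradiction proves the claim.

### Step 3. $\Theta\ge\min(2D,\pi)$

Suppose that $\Theta(\sigma)<\theta_*<\min(2D(\sigma),\pi)$. Choose $\lambda\in(0,2)$ with $\theta_*/\lambda<D(\sigma)$. The function $(\theta_*-\lambda\operatorname{dist}(\sigma,\cdot))_+$ is $\lambda$-Lipschitz and has compact support. Smoothing it gives $\varphi\in C_c^\infty(\Sigma)$ with
$$\varphi<\pi,\qquad|d\varphi|<2,\qquad\varphi(\sigma)>\Theta(\sigma).$$
The lower semicontinuous function $\Theta-\varphi$ is positive outside a compact set. It therefore attains a negative minimum at some $\sigma_0$, and $\Theta(\sigma_0)<\pi$. In a chart centered at $\sigma_0$, the polynomial
$$\psi(y)=\Theta(\sigma_0)+d\varphi(0)\cdot y-C|y|^2$$
lies below $\Theta$ near $0$ if $C$ is large. This contradicts Step 2.

### Step 4. The Gevrey estimate

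Let $\theta<\min(2D(\sigma),\pi)$. By Step 3 and (10), $V=(g,g^{-1})$ is bounded and holomorphic on $\mathbb D\times S(\theta,\rho)$, where $\mathbb D$ is a polydisc about $x$. Each component of $\partial_\tau V$ is a linear combination of monomials in $V,\partial V,\partial^2V$. Each monomial contains exactly two spatial derivatives and has at most some fixed number $m_0$ of factors.

Let $\mathsf d(z)$ be the distance to $\partial\mathbb D$ in the maximum norm. The Nagumo norms $|w|_p=\sup_{\mathbb D}\mathsf d^p|w|$ satisfy
$$|vw|_{p+q}\le|v|_p|w|_q,\qquad|\partial_iw|_{p+1}\le e(p+1)|w|_p .$$
The second inequality is Cauchy's estimate on a disc of radius $\mathsf d/(p+1)$.

Expand $V=\sum V_k(\tau-\tau_0)^k$ at any $\tau_0$ in the sector. The equation gives
$$(k+1)|V_{k+1}|_{2k+2}\le C(k+1)^2\sum_{m=1}^{m_0}\ \sum_{k_1+\dots+k_m=k}\ \prod_i|V_{k_i}|_{2k_i}.$$
Put $a_k=|V_k|_{2k}/k!$. Since $\prod k_i!\le k!$, we obtain
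$$a_{k+1}\le C\sum_{m=1}^{m_0}\ \sum_{k_1+\dots+k_m=k}\ \prod_ia_{k_i}.$$
So $\sum a_k\zeta^k$ is majorized by the solution of $\mathcal A=\sup|V|+C\zeta\sum_{m=1}^{m_0}\mathcal A^m$. This solution is analytic near $\zeta=0$ by the implicit function theorem. Thus $a_k\le A^{k+1}$, uniformly in $\tau_0$. Shrinking $\mathbb D$ proves (a).

### Step 5. Conclusion

We use Watson's theorem in the following form [Ba, Chapters 2–3]. Let $f$ be holomorphic on $S(\theta,\rho)$ with $\theta>\pi/2$, and suppose $|f^{(k)}|\le A^{k+1}(k!)^2$. Then $f$ is the Borel sum of its Taylor series at the vertex. In particular, $f=0$ if that series vanishes.

If $D(\sigma)>\pi/4$, we may take $\theta>\pi/2$ in (a). This proves (b).

By Cauchy's estimates in the spatial variables, $\tau\mapsto Lg(x,\tau)$ satisfies bounds of the same kind. Under the hypotheses of (c), its Taylor series vanishes by Lemma 1. So it vanishes for small $\tau$, and then for all $\tau$ by $(\ast)$. This proves (c).

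For (d), two flows over $\Sigma$ have the same Taylor series by Lemma 1. Consider the set of points of $\Sigma$ near which their matrices $\gamma$ agree for small $\tau$. It is open, and it is nonempty by (a) and Watson's theorem. It is closed by Step 1 and the identity theorem. Hence it is all of $\Sigma$, and $(\ast)$ completes the proof. ∎

## 6. Proof of Theorem C

The distance from a point of $S^{n-1}$ to $\{z_1z_2=0\}$ is $\arcsin\min(|z_1|,|z_2|)$. So $\max D=\pi/4$. We construct the example for $n=4$ and take its product with the Gaussian shrinker $\mathbb R^{n-4}$.

**The equation.** On $(\mathbb C^*)^2$ write
$$|z_1|=e^s\cos(\tfrac\pi4+\vartheta),\qquad|z_2|=e^s\sin(\tfrac\pi4+\vartheta),\qquad|\vartheta|<\tfrac\pi4 .$$
We seek a Kähler form $\frac i2\partial\bar\partial\phi$ with $\phi=|z|^2+v(s,\vartheta)$. The field $X=\frac12\partial_s$ is real holomorphic. Since $\phi$ is invariant under the torus action, $X$ is the gradient of $\frac14X\phi$.

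The Ricci form is $-i\partial\bar\partial\log\det(\phi_{j\bar k})$. So the shrinker equation $\operatorname{Ric}+\frac12\mathcal L_Xg=\frac12g$ follows from
$$\log\det(\delta_{jk}+v_{j\bar k})=\tfrac14\big(\tfrac12v_s-v\big). \tag{12}$$

By torus invariance we may work at points where each $z_j=\varrho_j$ is real and positive. There
$$4v_{j\bar k}=\partial_{\varrho_j}\partial_{\varrho_k}v+\delta_{jk}\,\varrho_j^{-1}\partial_{\varrho_j}v .$$
Thus $(v_{j\bar k})=e^{-2s}H[v]$, where $H$ is a matrix of linear second-order operators in $(s,\vartheta)$. Its coefficients depend only on $\vartheta$ and are holomorphic in the disc $|\vartheta|<\pi/4$.

Put $q(A)=\operatorname{tr}A-\log\det(1+A)=O(|A|^2)$. Then (12) becomes
$$v_{\vartheta\vartheta}+v_{ss}+2v_s-2\tan(2\vartheta)v_\vartheta-e^{2s}\big(\tfrac12v_s-v\big)=4e^{2s}q\big(e^{-2s}H[v]\big). \tag{13}$$
We solve this with Cauchy data
$$v(s,0)=v_0(s)=\exp(-se^{2s}),\qquad v_\vartheta(s,0)=0 .$$

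**Local solutions.** Fix $0<b<a<a'<\pi/4$. Let $s_0$ be large and put $\Lambda=e^{2s_0}$. Constants may depend on $a,a',b$, but not on $s_0$. We use a classical Cauchy–Kovalevskaya majorant norm. For a real power series $w=\sum w_{jk}(s-s_0)^j\vartheta^k$, set
$$\|w\|=\sum|w_{jk}|\,\frac{j!\,k!}{(j+k)!}\,a^jb^k .$$
The series of finite norm form a Banach algebra, because $\binom{j+k}{j}\binom{j'+k'}{j'}\le\binom{j+j'+k+k'}{j+j'}$. They converge on the complex domain $|s-s_0|/a+|\vartheta|/b<1$, where $|w|\le\|w\|$.

Let $I=\int_0^\vartheta$. Checking on monomials gives two facts.

- The operator $I\partial_s$ preserves total degree and has norm at most $b/a<1$.
- The operator $I$ raises total degree by one. On series with no terms of degree below $m$, it has norm at most $b/(m+1)$.

Substitute $v=v_0+I^2w$. Equation (13) becomes
$$\big(1+(I\partial_s)^2+\mathcal K\big)w=\mathcal F(w), \tag{14}$$
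where
$$\begin{aligned}\mathcal K&=(2-\tfrac12e^{2s})\,I\,(I\partial_s)-2\tan(2\vartheta)\,I+e^{2s}I^2,\\ \mathcal F(w)&=-v_0''-2v_0'+e^{2s}(\tfrac12v_0'-v_0)+4e^{2s}q\big(e^{-2s}H[v_0+I^2w]\big).\end{aligned}$$
The operator $\mathcal R=(1+(I\partial_s)^2)^{-1}$ is bounded and preserves degree. The two facts give $\|(\mathcal R\mathcal K)^m\|\le(C\Lambda)^m/m!$. So the operator on the left of (14) has an inverse of norm at most $Ce^{C\Lambda}$.

Since $2a'<\pi/2$, we have $\operatorname{Re}(se^{2s})\ge cs_0\Lambda$ on the disc $|s-s_0|\le a'$ for large $s_0$. Hence $v_0,v_0',v_0''$ have norm at most $C\mu$, where $\mu=e^{-cs_0\Lambda}$. Also $\|H[v_0+I^2w]\|\le C(\mu+\|w\|)$.

It follows that $\|\mathcal F(0)\|\le C\Lambda\mu$, and that $\mathcal F$ has Lipschitz constant at most $C\sqrt\mu$ on the ball $\|w\|\le\sqrt\mu$. As $s_0\to\infty$, we have $\Lambda e^{C\Lambda}\sqrt\mu\to0$. The contraction principle therefore solves (14) in this ball for all large $s_0$.

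**Patching.** For large $s_0$ the matrix $(\delta_{jk}+v_{j\bar k})$ is positive definite. The derivative $v_{\vartheta\vartheta}$ enters it through a positive semidefinite matrix of rank one. So the determinant is affine in $v_{\vartheta\vartheta}$, with nonzero coefficient. Equation (12) and the Cauchy data therefore determine all derivatives of $v$ along $\vartheta=0$.

The real domains of the local solutions are diamonds centered on that line. Any nonempty intersection of two of them is convex and meets the line, so the solutions agree on it. Letting $s_0$ vary and $b\uparrow\pi/4$, we obtain an analytic solution on $\{s>s_*(\vartheta)\}$, for some continuous function $s_*$ on $(-\pi/4,\pi/4)$.

By Cauchy's estimates, $v$ and all its derivatives decay faster than any power of $r=e^s$, locally uniformly in $\vartheta$. Let $g_*$ be the resulting gradient shrinker. Then $g(\tau)=\tau\,\Phi_{1/\sqrt\tau}^*g_*$ extends smoothly to $\tau=0$, where it is Euclidean. It is a conical shrinking flow over $\Sigma$, and the same holds after taking the product with $\mathbb R^{n-4}$.

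**Nontriviality.** Suppose $g_*$ equals the Euclidean metric on an open set. Then (12) gives $v_s=2v$ there, hence everywhere by analyticity. This is false on $\vartheta=0$. In particular $g_*$ is not Ricci-flat, since otherwise $g(\tau)$ would be constant in $\tau$.

Finally, suppose $g_*=a(r)dr^2+f(r)^2g_\Sigma$ on some open set $(r_1,\infty)\times W$. The same formula defines a conical shrinking flow over the whole sphere $S^{n-1}$. By Theorem B(d), that flow is the static Euclidean one. This contradicts the previous paragraph. ∎
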